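# Clusters of order ε^{-N} peaks at local maxima of a continuous potential, under a necessary and sufficient condition at infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions of $-\varepsilon^2\Delta u+Vu=u^p$ in $\mathbb R^N$, where $p$ is subcritical and $V\ge0$ is merely continuous. Near a compact local maximum set of $V$ we construct solutions with $k$ peaks, for every $k\le\delta\varepsilon^{-N}$. The only assumption at infinity is the existence of a positive supersolution outside a ball, which is also necessary. For potentials $V=o(|x|^{-2})$ we reduce this assumption to an explicit integral test.

## 1. Introduction

Let $N\ge1$, $p>1$ and $(N-2)p<N+2$. For $V\in C(\mathbb R^N)$ consider

$$-\varepsilon^2\Delta u+Vu=u^p,\quad u>0\ \text{ in }\mathbb R^N,\qquad u(x)\to0\ \text{ as }|x|\to\infty. \tag{$P_\varepsilon$}$$

Solutions are continuous weak solutions. Let $U$ be the positive radial decaying solution of $-\Delta U+U=U^p$, and let $e_0$ be its energy. Put
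$$U_M(x)=M^{\frac1{p-1}}U(\sqrt M\,x),\qquad \kappa=\tfrac{p+1}{p-1}-\tfrac N2 .$$

### Known results

Di Cosmo and Van Schaftingen [DV] assume that $V\ge0$ and
$$(N-2)p>N\qquad\text{or}\qquad\liminf_{|x|\to\infty}|x|^2V(x)>0. \tag{1.1}$$
If $V\in C^N$, $V\not\equiv0$ and $V\to0$ at infinity, they obtain one solution concentrating at a global maximum of $V$. For continuous $V$ they obtain one solution peaking somewhere in a smooth bounded open set $\Lambda$, provided that $\sup_\Lambda V>\inf_\Lambda V=\sup_{\partial\Lambda}V$ and $\sup_\Lambda V^\kappa<2\inf_\Lambda V^\kappa$.

The other closest results that I know of are the following.

* **Local minima of fast-decaying potentials** are treated in [MV] and [BDP]. Bae and Byeon [BB] obtain single peaks at local minima under almost optimal conditions. They also exhibit a threshold for the decay of $V$ between existence and nonexistence.
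* **Local maxima with $\inf V>0$.** Kang and Wei [KW] construct clusters of a fixed number $k$ of peaks, for $\varepsilon<\varepsilon_0(k)$. Byeon and Tanaka [BT1, BT2] treat single peaks and such clusters for general nonlinearities; see also Zhang [Z]. In these works $V$ is at least $C^1$ near the maximum.
* **A number of peaks growing as $\varepsilon\to0$.** For $N=1$, Felmer, Martínez and Tanaka [FMT] obtain of order $1/\varepsilon$ peaks. For the Neumann problem with $V\equiv1$ in a bounded domain, Ao, Wei and Zeng [AWZ] obtain up to $\delta\varepsilon^{-N}$ peaks, improving [LNW].

If $V$ tends slowly to a positive limit from above, infinitely many solutions can be obtained by placing peaks near infinity [CPS, AW]. That mechanism is not available for fast-decaying potentials.

### New results

A **cap** of $V$ is a nonempty bounded open set $\Lambda$ with $\max_{\overline\Lambda}V>\max_{\partial\Lambda}V$. Our condition at infinity is:

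**(S)** There are $\lambda,R>0$ and a positive function $w\in C\cap H^1_{\rm loc}(\{|x|>R\})$ such that $-\Delta w+\lambda Vw\ge w^p$ weakly in $\{|x|>R\}$.

No decay or integrability of $w$ is required.

**Theorem 1.** *Let $V\ge0$ be continuous and satisfy (S). Let $\Lambda_1,\dots,\Lambda_m$ be disjoint caps, and put $M_\nu=\max_{\overline\Lambda_\nu}V$ and $K_\nu=\{x\in\Lambda_\nu:V(x)=M_\nu\}$. For every $\eta>0$ there are $\delta,\varepsilon_0>0$ with the following property.*

*For every $\varepsilon<\varepsilon_0$ and every nonzero integer vector $\mathbf k=(k_1,\dots,k_m)$ with $0\le k_\nu\le\delta\varepsilon^{-N}$, problem $(P_\varepsilon)$ has a finite-energy solution $u$, and there are points $x_{\nu,i}\in\Lambda_\nu$, $1\le i\le k_\nu$, such that:*

1. *$\operatorname{dist}(x_{\nu,i},K_\nu)<\eta$, and the points are at mutual distance at least $\varepsilon/\eta$;*
2. *$\displaystyle\sup_{x\in\mathbb R^N}\Big|u(x)-\sum_{\nu,i}U_{M_\nu}\Big(\frac{x-x_{\nu,i}}\varepsilon\Big)\Big|<\eta$;*
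3. *$\displaystyle\Big|\varepsilon^{-N}\int\Big(\frac{\varepsilon^2|\nabla u|^2+Vu^2}2-\frac{u^{p+1}}{p+1}\Big)-e_0\sum_\nu k_\nu M_\nu^\kappa\Big|\le\eta\sum_\nu k_\nu$.*

*Different vectors $\mathbf k$ give different solutions. In particular, $(P_\varepsilon)$ has at least $c\,\varepsilon^{-mN}$ solutions for all small $\varepsilon$, with $c>0$.*

**Corollary 2.** *Let $V:\mathbb R^N\to\mathbb R$ be continuous and have a cap. The following are equivalent:*

* *(a) $(P_\varepsilon)$ has a solution along some sequence $\varepsilon\to0$;*
* *(b) $V\ge0$ and (S) holds;*
* *(c) there is $c>0$ such that $(P_\varepsilon)$ has at least $c\,\varepsilon^{-N}$ solutions for all small $\varepsilon$.*

**Theorem 3.** *Let $V\ge0$ be continuous, $V\not\equiv0$. Then (1.1) implies (S). If $|x|^2V(x)\to0$ and $(N-2)p\le N$, then (S) holds if and only if $(N-2)p=N$ and*
$$\int_1^\infty\exp\Big(-\mu\int_{1<|x|<r}\frac{V(x)}{|x|^{N-2}}\,dx\Big)\frac{dr}r<\infty\quad\text{for some }\mu>0. \tag{1.2}$$

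No symmetry or pointwise lower bound is assumed in (1.2). For example, it holds if $V=a(x/|x|)\,|x|^{-2}(\log|x|)^{-1}$ near infinity, with $a\ge0$ and $a\not\equiv0$. Such a potential may vanish on a cone.

**Proposition 4.** *If $0\le V\le C(1+|x|)^{-2}$, then $\int u^{p+1}$ is bounded uniformly over all solutions of $(P_\varepsilon)$ and all $\varepsilon\le1$.*

Each peak contributes at least $c\,\varepsilon^N$ to this integral. So the order $\varepsilon^{-N}$ for the number of peaks in Theorem 1 is optimal.

The case $m=k_1=1$ already contains both theorems of [DV], by a diagonal argument in $\eta$. Indeed, if $0\not\equiv V\ge 0$ and $V\to0$ at infinity, then a large ball is a cap. This case removes the smoothness, level-set and pinching hypotheses, and it locates the peak at the maximum set.

To my knowledge, the following go beyond the later literature as well: the optimal range of $k$ for $(P_\varepsilon)$ in dimensions $N\ge2$; clusters for potentials that are merely continuous and may have compact support; and the exact criteria of Corollary 2 and Theorem 3. Unlike [BB, BT1, BT2, Z], we treat only the power nonlinearity.

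**Method.** We turn (S) into a global weight $\Psi$, in whose norm a Lyapunov–Schmidt reduction works without penalization. We then maximize the reduced energy, as in [KW, LNW]. The idea of estimating only the difference between the energies of $k$ and $k+1$ peaks comes from [AWZ]; see also [CPS, AW].

**Facts about $U$.** We use the following classical facts [GNN, K, AM]. The function $U$ is smooth and radially strictly decreasing. Both $U(r)$ and $|U'(r)|$ are comparable to $r^{-(N-1)/2}e^{-r}$ for $r\ge1$. The kernel of $-\Delta+1-pU^{p-1}$ in $H^1(\mathbb R^N)$ is spanned by $\partial_1U,\dots,\partial_NU$.

## 2. A global weight

Let $L=-\Delta+V_0$, with $V_0\ge0$ continuous and $V_0\not\equiv0$. Let $H$ be the completion of $C_c^\infty(\mathbb R^N)$ for the norm $\|\varphi\|^2=\int|\nabla\varphi|^2+V_0\varphi^2$. By Poincaré's inequality, $H$ embeds continuously in $H^1_{\rm loc}$. We use two standard tools, for continuous $H^1_{\rm loc}$ functions $s$.

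*Comparison.* For $g\in H^*\cap L^\infty_{\rm loc}$, the solution $L^{-1}g\in H$ is the limit of the Dirichlet solutions on large balls. Hence $s\ge0$ and $Ls\ge|g|$ imply $|L^{-1}g|\le s$. If $g\ge0$, then $L^{-1}g\ge0$. In that case, if $s\ge0$ and $Ls\ge g$ outside a ball, and $s\ge L^{-1}g$ on its boundary, then $s\ge L^{-1}g$ outside the ball.

*Picone's inequality.* If $s>0$ and $Ls\ge bs$ in an open set $O$, then testing with $\varphi^2/s$ gives
$$\int b\varphi^2\le\int|\nabla\varphi|^2+V_0\varphi^2\qquad(\varphi\in C_c^\infty(O)).$$
This does not need the sign of $V_0$.

Now let $V\ge0$, $V\not\equiv0$. Fix $0\le g_0\in C_c^\infty(B_1)$ with $g_0\not\equiv0$, and put $h_\lambda=(-\Delta+\lambda V)^{-1}g_0>0$.

**Lemma 5.** *If (S) holds with the constant $\lambda$, there is a positive $w_0\in C^1\cap L^{p+1}(\mathbb R^N)$ that is comparable to $h_\lambda$, tends to $0$ at infinity, and satisfies $-\Delta w_0+\lambda Vw_0\ge w_0^p$ in $\mathbb R^N$.*

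The proof establishes $L^{-1}(h^p)\le Ch$, a criterion of the type found in [BC, KV].

*Proof.* Let $L=-\Delta+\lambda V$ and $h=h_\lambda$. After increasing $R$, we may assume that $R>1$ and that $w$ is defined near $\{|x|\ge R\}$. By comparison, $h\le Cw$ on this set. Picone's inequality for $w$, a cut-off, and the embedding $H\subset H^1_{\rm loc}$ give
$$\int h^{p-1}\varphi^2\le C\|\varphi\|^2\qquad(\varphi\in H).$$
Thus $h\in L^{p+1}$, and $h^p\in H^*$ by the Cauchy–Schwarz inequality. Since $h$ is subharmonic outside $B_1$, the mean value inequality gives $h\to0$ at infinity.

The function $\Theta(a,b)=(a^{1-p}+b^{1-p})^{-1/(p-1)}$ on $(0,\infty)^2$ is concave, increasing and homogeneous of degree one. It satisfies $\Theta_a=(\Theta/a)^p$. Put $z=\Theta(w,h)$. Test the inequalities for $w$ and $h$ with $\Theta_a(w,h)\varphi$ and $\Theta_b(w,h)\varphi$, where $\varphi\ge0$. Concavity and homogeneity then give
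$$Lz\ge\Theta_a(w,h)\,w^p=z^p\qquad\text{in }\{|x|>R\}.$$

Since $h\le Cw$, we have $ch\le z\le h$. Hence $Lz\ge c\,h^p$, and comparison shows that $g=L^{-1}(h^p)$ satisfies $g\le Cz\le Ch$ outside $B_R$. By continuity, $g\le Ch$ everywhere. Also $h\le Cg$, because $g_0\le Ch^p$. So $Lg=h^p\ge cg^p$, and we take for $w_0$ a small multiple of $g$. ∎

From now on we write $V_\varepsilon(x)=V(\varepsilon x)$ and $A=-\Delta+V_\varepsilon$.

**Lemma 6.** *Assume (S), and let $D\subset\{V>0\}$ be compact. There is $c_0>0$ such that for every small $\varepsilon$ there is $\Psi\in C^1\cap L^{p+1}(\mathbb R^N)$, tending to $0$ at infinity, with*
$$0<\Psi\le2,\qquad \Psi\ge1\text{ on }D/\varepsilon,\qquad A\Psi\ge c_0\Psi^p\text{ in }\mathbb R^N.$$

*Proof.* Take $\zeta\in C_c^\infty(\{V>0\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $D$. Let $v_0=\min_{\operatorname{supp}\zeta}V>0$. Fix an integer $n>\max\{2,\frac2{p-1}\}$ and put $t=\varepsilon^{2/(p-1)}$. If $\lambda\varepsilon^2\le\frac12$, then
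$$(-\varepsilon^2\Delta+V)(tw_0)\ge(tw_0)^p+\tfrac12tVw_0 .$$
By Young's inequality,
$$(-\varepsilon^2\Delta+V)\zeta^n\ge v_0\zeta^n-C\varepsilon^2\zeta^{n-2}\ge\tfrac12v_0\zeta^n-C\varepsilon^n\mathbf 1_{\operatorname{supp}\zeta}.$$
Since $\varepsilon^n=o(t)$, for small $\varepsilon$ the function $\psi=\zeta^n+tw_0$ satisfies
$$(-\varepsilon^2\Delta+V)\psi\ge\tfrac12v_0\zeta^n+(tw_0)^p\ge c_0\psi^p.$$
Set $\Psi(x)=\psi(\varepsilon x)$. ∎

## 3. A reduction that is uniform in the number of peaks

In Sections 3–5 we work under the hypotheses of Theorem 1. We solve the rescaled equation $Au=f(u)$, where $f(s)=s_+^p$. Put $F(s)=s_+^{p+1}/(p+1)$.

### Spaces

Fix $\sigma_0\in(0,1)$ with $(1-\sigma_0)M_\nu>\max_{\partial\Lambda_\nu}V$ for all $\nu$. For $0<s\le\sigma_0$ let
$$D_\nu(s)=\{x\in\Lambda_\nu:V(x)\ge(1-s)M_\nu\}.$$
These sets are compact, have positive measure, and decrease to $K_\nu$ as $s\to0$. Apply Lemma 6 with $D=\bigcup_\nu D_\nu(\sigma_0)$, and put $\Omega=D/\varepsilon$.

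Let $H$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ now refer to the operator $A$, and let $G=A^{-1}$. Let $X\subset C(\mathbb R^N)$ and $Y\subset L^\infty(\mathbb R^N)$ be the Banach spaces with norms
$$\|\varphi\|_X=\|\varphi/\Psi\|_\infty,\qquad\|g\|_Y=\|g/\Psi^p\|_\infty .$$
Picone's inequality gives
$$c_0\int\Psi^{p-1}\varphi^2\le\|\varphi\|^2\qquad(\varphi\in H). \tag{3.1}$$
Since $\Psi\in L^{p+1}$, it follows that $Y$ embeds in $H^*$. By comparison, $G$ maps $Y$ continuously into $X\cap H$, and
$$\|Gg\|_X\le c_0^{-1}\|g\|_Y. \tag{3.2}$$
The map $u\mapsto f(u)$ is $C^1$ from $X$ to $Y$, because $f(u)/\Psi^p=f(u/\Psi)$. The functional $J(u)=\frac12\|u\|^2-\int F(u)$ is $C^1$ on $X\cap H$.

### Configurations

Let $\rho$ be a large parameter, and put
$$\alpha=\min\{1,p-1\},\qquad\sigma=U(\rho),\qquad\tau=e^{-(1+\alpha)\rho/2}.$$
Fix a radial $\chi\in C_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. Set $W=\chi(\cdot/\rho)U$ and $Z_j=\chi(3\,\cdot)\,\partial_jU$. Then $\int Z_j\partial_lU$ and $\int Z_jZ_l$ are positive multiples of $\delta_{jl}$.

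For $q\in\Lambda_\nu/\varepsilon$ put
$$M_q=M_\nu,\qquad d_q(x)=\sqrt{M_q}\,|x-q|,\qquad B_q(r)=\{d_q<r\},$$
$$W_q(x)=M_q^{\frac1{p-1}}W\big(\sqrt{M_q}(x-q)\big),\qquad Z_{q,j}(x)=Z_j\big(\sqrt{M_q}(x-q)\big).$$

We always take $\rho$ large first, and then $\varepsilon<\varepsilon_0(\rho)$. Here $\varepsilon_0(\rho)$ is so small that Lemma 6 applies and, for every $q\in D_\nu(\sigma)/\varepsilon$,
$$B_q(3\rho)\subset D_\nu(\sigma_0)/\varepsilon,\qquad|V_\varepsilon-V_\varepsilon(q)|\le\sigma^2\ \text{ on }B_q(3\rho). \tag{3.3}$$
This uses only the continuity of $V$. It implies $|V_\varepsilon-M_q|\le C\sigma$ on $B_q(3\rho)$. It also implies that bumps in different caps have disjoint supports.

A **configuration** is a finite set $Q\subset\bigcup_\nu D_\nu(\sigma)/\varepsilon$ with $d_q(q')\ge\rho$ for all distinct $q,q'\in Q$. We write
$$W_Q=\sum_{q\in Q}W_q,\qquad \mathbf c\cdot Z=\sum_{q\in Q,\,j}c_{q,j}Z_{q,j},\qquad H_Q=\Big\{\varphi\in H:\int\varphi Z_{q,j}=0\ \ \forall q\in Q,\ \forall j\Big\}.$$

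**In Sections 3–5, the constants $C,c$ and those in $O(\cdot)$ are independent of $\rho$, $\varepsilon$ and $Q$.**

By volume counting, each ball $B_q(3\rho)$ meets at most $13^N$ of the balls $B_{q'}(3\rho)$. Moreover
$$W_q\le Ce^{-d_q},\qquad W_qW_{q'}\le Ce^{-\rho}\ \ (q\ne q'),\qquad W_Q\le C\mathbf 1_\Omega. \tag{3.4}$$

For $a,b$ in a bounded interval we have
$$|f(a+b)-f(a)-f(b)|\le C|ab|^{(1+\alpha)/2}, \tag{3.5}$$
$$|F(a+b)-F(a)-F(b)-f(a)b-f(b)a|\le C|ab|^{1+\alpha/2}. \tag{3.6}$$
Indeed, for $|b|\le|a|$ the left sides are at most $C|a|^\alpha|b|$ and $C(|a|^\alpha b^2+|a||b|^{1+\alpha})$, respectively.

For $\|\varphi\|_X\le1$ we also have
$$f'(W_Q+\varphi)\le C\Psi^{p-1},\qquad|f'(W_Q+\varphi)-f'(W_Q)|\le C\|\varphi\|_X^\alpha\Psi^{p-1}. \tag{3.7}$$
On $\Omega$ this holds because $f'$ is locally $\alpha$-Hölder and $1\le\Psi\le2$. Off $\Omega$ it holds because $W_Q=0$.

The error $E_Q=AW_Q-f(W_Q)$ vanishes off $\Omega$. Since $-\Delta W+W-W^p=O(e^{-2\rho})$, (3.3)–(3.5) give
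$$|E_Q|\le C\Big(\sigma W_Q+e^{-2\rho}+\sum_{q\ne q'}(W_qW_{q'})^{\frac{1+\alpha}2}\Big),\qquad\|E_Q\|_Y\le C\tau. \tag{3.8}$$

### Linear theory

**Lemma 7.** *For large $\rho$ and every configuration $Q$, the following hold.*

*(a) For every $g\in Y$ there is a unique pair $(\varphi,\mathbf c)$ with $\varphi\in H_Q$ and $A\varphi-f'(W_Q)\varphi=g+\mathbf c\cdot Z$. It satisfies $\|\varphi\|_X+|\mathbf c|_\infty\le C\|g\|_Y$.*

*(b) Every $\psi\in H_Q$ satisfies*
$$\|\psi\|\le C\sup\Big\{\langle\psi,\omega\rangle-\int f'(W_Q)\psi\omega\ :\ \omega\in H_Q,\ \|\omega\|\le1\Big\}.$$

*Proof.* (a) Any solution is locally bounded by elliptic regularity. As $W_Q$ has compact support, it follows that
$$\varphi=G\big[f'(W_Q)\varphi+g+\mathbf c\cdot Z\big]\in X. \tag{3.9}$$

Suppose the estimate fails. Then there are $\rho_n\to\infty$, $\varepsilon_n<\varepsilon_0(\rho_n)$, configurations $Q_n$ and solutions with
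$$\|\varphi_n\|_X+|\mathbf c_n|_\infty=1,\qquad\|g_n\|_Y\to0.$$
Choose any $q_n\in Q_n$. The functions $\varphi_n(q_n+\cdot/\sqrt{M_{q_n}})$ are bounded by $2$. Along a subsequence they converge in $C^1_{\rm loc}$ to a bounded $\varphi$ with
$$-\Delta\varphi+\varphi-pU^{p-1}\varphi=\sum_jb_jZ_j,\qquad\int\varphi Z_j=0,$$
where $b_j=\lim (\mathbf c_n)_{q_n,j}/M_{q_n}$. Testing with $\partial_lU$ gives $b_l=0$. Then $\varphi=(1-\Delta)^{-1}(pU^{p-1}\varphi)\in H^1$. Nondegeneracy and the orthogonality conditions give $\varphi=0$.

The points $q_n$ were arbitrary. Hence $|\mathbf c_n|_\infty\to0$, and $\varphi_n\to0$ uniformly on $\bigcup_{q\in Q_n}B_q(R)$ for each fixed $R$. Off this union, $f'(W_{Q_n})\le Ce^{-(p-1)R}\mathbf 1_\Omega$. Therefore $\|f'(W_{Q_n})\varphi_n\|_Y\to0$. Now (3.2) and (3.9) give $\|\varphi_n\|_X\to0$, a contradiction.

Define a compact self-adjoint operator $T$ on $H_Q$ by $\langle T\psi,\omega\rangle=\int f'(W_Q)\psi\omega$. The estimate shows that $I-T$ is injective. Existence follows from the Fredholm alternative.

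(b) Suppose $(I-T)\psi=\mu\psi$ with $\psi\ne0$ and $|\mu|\le\frac12$. Then $\psi$ is locally bounded and solves the problem in (a) with $g=\frac\mu{1-\mu}f'(W_Q)\psi\in Y$. Hence $\|\psi\|_X\le C|\mu|\,\|\psi\|_X<\infty$, so $|\mu|\ge c$. The spectral theorem gives $\|(I-T)^{-1}\|\le C$. ∎

### The reduced energy

**Lemma 8.** *There is $r_0>0$ such that, for large $\rho$ and every configuration $Q$, there is a unique pair $(\varphi_Q,\mathbf c_Q)$ with $\varphi_Q\in H_Q$ and $\|\varphi_Q\|_X\le r_0$ for which $u_Q=W_Q+\varphi_Q$ solves*
$$Au_Q-f(u_Q)=\mathbf c_Q\cdot Z. \tag{3.10}$$
*It satisfies $\|\varphi_Q\|_X+|\mathbf c_Q|_\infty\le C\tau$.*

*The reduced energy $\mathcal E(Q)=J(u_Q)$ is locally the restriction of a $C^1$ function of the points of $Q$. If its gradient vanishes at an interior configuration, then $\mathbf c_Q=0$.*

For $Q=\emptyset$ we have $u_Q=0$ and $\mathcal E(Q)=0$.

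*Proof.* Equation (3.10) reads
$$A\varphi-f'(W_Q)\varphi=-E_Q+\mathcal N(\varphi)+\mathbf c\cdot Z,\qquad \mathcal N(\varphi)=f(W_Q+\varphi)-f(W_Q)-f'(W_Q)\varphi.$$
By (3.7), the map $\mathcal N:X\to Y$ has Lipschitz constant at most $Cr_0^\alpha$ on the ball of radius $r_0$. Fix $r_0$ small. Lemma 7(a), (3.8) and the contraction principle give existence, uniqueness and the bound.

For regularity, label the $k$ points of $Q$ and consider the $C^1$ map
$$\Phi(Q,\varphi,\mathbf c)=\Big(W_Q+\varphi-G[f(W_Q+\varphi)+\mathbf c\cdot Z],\ \big(\textstyle\int\varphi Z_{q,j}\big)_{q,j}\Big)\in X\times\mathbb R^{Nk},$$
where $(\varphi,\mathbf c)\in X\times\mathbb R^{Nk}$. We check that $\partial_{(\varphi,\mathbf c)}\Phi$ is invertible at our solution.

Given $(g,\mathbf d)\in X\times\mathbb R^{Nk}$, choose $z$ in the span of the $Z_{q,j}$ with $\int(g+z)Z_{q,j}=\mathbf d_{q,j}$. The pair $(g+z+\psi,\mathbf b)$ is a preimage of $(g,\mathbf d)$ exactly when $\psi\in H_Q\cap X$ and
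$$A\psi-f'(u_Q)\psi=f'(u_Q)(g+z)-Az+\mathbf b\cdot Z.$$
This problem is uniquely solvable by Lemma 7(a), (3.7) and a Neumann series. By the implicit function theorem and uniqueness, $(\varphi_Q,\mathbf c_Q)$ is $C^1$ in $Q$. Hence $u_Q=G[f(u_Q)+\mathbf c_Q\cdot Z]$ is $C^1$ with values in $X\cap H$, and $\mathcal E$ is $C^1$.

Let $q_l$ be the $l$-th coordinate of $q\in Q$. Using (3.10) and differentiating the orthogonality conditions, we get
$$\frac{\partial\mathcal E}{\partial q_l}=\sum_{q',j}c_{q',j}\Big(-\int Z_{q',j}\,\partial_lW_q+\delta_{qq'}\int\varphi_Q\,\partial_lZ_{q,j}\Big).$$
The diagonal entries of this matrix have modulus at least $c$. Each row has at most $C$ other nonzero entries, and they are $O(\tau)$. So the matrix is invertible for large $\rho$, which proves the last assertion. ∎

## 4. The energy of one additional peak

An expansion of $\mathcal E(Q)$ itself would have an error growing with the number of peaks. The error in the following increment formula does not. Put $a_0=\frac12\int U^2$.

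**Proposition 9.** *Let $Q'=Q\cup\{q\}$ be a configuration, with $q\notin Q$. Then*
$$\mathcal E(Q')-\mathcal E(Q)=M_q^\kappa\Big[e_0-a_0\Big(1-\frac{V_\varepsilon(q)}{M_q}\Big)\Big]-\int W_q^pW_Q+O\big(\rho^Ne^{-(1+\alpha/4)\rho}\big). \tag{4.1}$$
*In particular, the error is $o(\sigma)$ as $\rho\to\infty$, uniformly in $\varepsilon<\varepsilon_0(\rho)$, $Q$ and $q$.*

*Proof.* **Step 1: the correction $\varphi_Q$ is very small near the vacant site $q$.** We claim that
$$W_q|\varphi_Q|\le Ce^{-(1+\alpha/4)\rho},\qquad W_q|u_Q|\le Ce^{-\rho}. \tag{4.2}$$

Let $d=d_q$, $\gamma=1-\alpha/4$ and $\theta=(1-\gamma^2)/3$. Let $B=B_q(\rho-R)$, with $R\ge1$ to be fixed. For $q'\in Q$ we have $Z_{q',j}=0$ and $W_{q'}\le Ce^{d-\rho}$ on $B$. Hence, in $B$,
$$-\Delta\varphi_Q+(V_\varepsilon-b)\varphi_Q=-E_Q,\qquad b=\int_0^1f'(W_Q+t\varphi_Q)\,dt\le C(e^{-R}+\tau)^{p-1}.$$
Fix $R$, independently of $\rho$, so that $V_\varepsilon-b\ge(1-\theta)M_q$ on $B$ for large $\rho$.

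For distinct $q',q''\in Q$ we have $(W_{q'}W_{q''})^{\alpha/2}\le Ce^{-\alpha\rho/2}$ and $(W_{q'}W_{q''})^{1/2}\le Ce^{d-\rho}$ on $B$. So (3.8) gives
$$|E_Q|\le Ce^{-\alpha\rho/2}e^{d-\rho}\le Ce^{-\alpha\rho/2}e^{\gamma(d-\rho)}\quad\text{on }B.$$

Let $\beta=\exp(\gamma\sqrt{\ell^2+d^2})$ with $\ell=N/\theta$. This function is comparable to $e^{\gamma d}$, and $\Delta\beta\le M_q(\gamma^2+\theta)\beta$. Thus
$$-\Delta\beta+(V_\varepsilon-b)\beta\ge\theta M_q\beta\quad\text{in }B.$$
Consider the bound
$$|\varphi_Q|\le Ce^{-\alpha\rho/2}e^{\gamma(d-\rho)}.$$
It holds outside $B$, because there $d-\rho\ge-R$ and $|\varphi_Q|\le C\tau$. By the maximum principle with the barrier $\beta$, it also holds in $B$. Multiplying by $W_q\le Ce^{-d}$ gives the first inequality in (4.2). The second then follows from (3.4).

**Step 2: replacing $u_{Q'}$ by $v=u_Q+W_q=W_{Q'}+\varphi_Q$.** We have $Av-f(v)=\mathbf c_Q\cdot Z+S$, where
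$$S=\big(AW_q-f(W_q)\big)+\big(f(u_Q)+f(W_q)-f(v)\big).$$
The function $S$ vanishes off $B_q(3\rho)$. By (3.3), (3.5) and (4.2), $|S|\le C\tau$. Since $V_\varepsilon\ge c$ on $B_q(3\rho)$,
$$\Big|\int S\omega\Big|\le C\rho^{N/2}\tau\|\omega\|\qquad(\omega\in H). \tag{4.3}$$

Let $\xi=u_{Q'}-v=\varphi_{Q'}-\varphi_Q$. Then $\xi\in H_Q$ and $\|\xi\|_X\le C\tau$. Choose $z$ in the span of $Z_{q,1},\dots,Z_{q,N}$ so that $\psi=\xi-z\in H_{Q'}$. Then $\|z\|\le C\tau$.

For $\omega\in H_{Q'}$, subtracting the equations for $u_{Q'}$ and $v$ gives
$$\langle\xi,\omega\rangle-\int\big(f(v+\xi)-f(v)\big)\omega=-\int S\omega.$$
By (3.7), $|f(v+\xi)-f(v)-f'(W_{Q'})\xi|\le C\tau^\alpha\Psi^{p-1}|\xi|$. With (3.1) and (4.3) we obtain
$$\Big|\langle\psi,\omega\rangle-\int f'(W_{Q'})\psi\omega\Big|\le C\big(\tau^\alpha\|\xi\|+\rho^{N/2}\tau\big)\|\omega\|.$$
Lemma 7(b) now yields $\|\xi\|\le C\rho^{N/2}\tau$ for large $\rho$.

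Since $\xi\in H_Q$, we have $J'(v)\xi=\int S\xi$. Taylor's formula, (3.7) and (3.1) give
$$|J(u_{Q'})-J(v)|\le\Big|\int S\xi\Big|+C\|\xi\|^2\le C\rho^Ne^{-(1+\alpha)\rho}.$$

**Step 3: computing $J(v)$.** Testing (3.10) with $W_q$ gives
$$\langle u_Q,W_q\rangle=\int f(u_Q)W_q+O(\tau e^{-\rho}).$$
Hence, by (3.6) and (4.2),
$$\begin{aligned}J(v)-J(u_Q)-J(W_q)&=-\int W_q^pu_Q+O\big(\rho^Ne^{-(1+\alpha/2)\rho}\big)\\&=-\int W_q^pW_Q+O\big(\rho^Ne^{-(1+\alpha/4)\rho}\big).\end{aligned}$$
Finally, (3.3) and scaling give
$$J(W_q)=M_q^\kappa\Big[e_0-a_0\Big(1-\frac{V_\varepsilon(q)}{M_q}\Big)\Big]+O(e^{-2\rho}).$$
Together with Step 2, this proves (4.1). ∎

## 5. Proofs of Theorem 1 and Corollary 2

Put
$$b_0=\min\{a_0,\ |B_1|\,U(2)^p\},\qquad s=\frac{b_0\sigma}{2a_0}\le\frac\sigma2,\qquad\delta=\min_\nu\frac{M_\nu^{N/2}|D_\nu(s)|}{|B_{6\rho}|}>0.$$
Take $\rho$ so large that the error in (4.1) has modulus less than $\frac14b_0\sigma\min_\nu M_\nu^\kappa$. Note that $\delta$ depends on $\rho$ but not on $\varepsilon$.

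**There is always a good vacant site.** Suppose a configuration $Q$ has fewer than $\delta\varepsilon^{-N}$ points in $\Lambda_\nu/\varepsilon$. By volume, the balls $B_{q'}(6\rho)$ around these points do not cover $D_\nu(s)/\varepsilon$. Pick an uncovered point $q^*$. Then $Q\cup\{q^*\}$ is a configuration and $W_{q^*}W_Q=0$. By (4.1),
$$\mathcal E(Q\cup\{q^*\})-\mathcal E(Q)>M_\nu^\kappa\big(e_0-\tfrac34b_0\sigma\big). \tag{5.1}$$

Let $\mathbf k$ be as in the theorem. Adding points one at a time, we see that there are configurations with exactly $k_\nu$ points in $\Lambda_\nu/\varepsilon$ for each $\nu$. With the points labelled, these configurations form a compact set. Let $Q$ maximize $\mathcal E$ on this set.

**The maximizer is interior.** Otherwise some $q\in Q$, say in $\Lambda_\nu/\varepsilon$, satisfies either $V_\varepsilon(q)=(1-\sigma)M_\nu$, or $d_q(q')=\rho$ for some $q'\in Q$. In the second case $q'$ lies in the same cap. For some $y$ with $|y|=\rho$ we then have
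$$\int W_q^pW_{q'}=M_\nu^\kappa\int W(x)^pW(x-y)\,dx\ge M_\nu^\kappa|B_1|\,U(2)^p\sigma,$$
because $|x|\le2$ and $|x-y|\le\rho$ on the unit ball centred at $y/\rho$. In both cases (4.1) gives
$$\mathcal E(Q)-\mathcal E(Q\setminus\{q\})<M_\nu^\kappa\big(e_0-\tfrac34b_0\sigma\big).$$
By (5.1) applied to $Q\setminus\{q\}$, moving $q$ to a good vacant site in the same cap increases $\mathcal E$. This is a contradiction.

**The solution.** By Lemma 8, $\mathbf c_Q=0$. Thus $u_Q=Gf(u_Q)\ge0$. Since $u_Q\not\equiv0$, the strong maximum principle gives $u_Q>0$. As $u_Q\in X\cap H$, it has finite energy and tends to $0$ at infinity. So $u=u_Q(\cdot/\varepsilon)$ solves $(P_\varepsilon)$.

Let the points $x_{\nu,i}$ be the points $\varepsilon q$, $q\in Q$. We check the three properties, taking $\rho$ large depending on $\eta$.

1. The sets $D_\nu(\sigma)$ shrink to $K_\nu$, and the mutual distances of the points are at least $c\rho\varepsilon$.
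2. Any ball of radius $n\rho$, $n\ge1$, contains at most $Cn^N$ points of $Q$. Hence
$$\Big|u_Q-\sum_{q\in Q}U_{M_q}(\cdot-q)\Big|\le C\tau+C\sum_{n\ge2}n^Ne^{-n\rho}\le C\tau.$$
3. Summing (4.1) over the points of $Q$ gives
$$\Big|\mathcal E(Q)-e_0\sum_\nu k_\nu M_\nu^\kappa\Big|\le C\rho^Ne^{-\rho}\sum_\nu k_\nu.$$

**The solutions are distinct.** Let $c_*=\frac12\min_\nu U_{M_\nu}(0)$. For large $\rho$, the set $\{u_Q>c_*\}$ contains $Q$ and lies in $\bigcup_{q\in Q}B_q(R_*)$, with $R_*$ independent of $\rho$. Take $\rho\ge2R_*$. Then $k_\nu$ is the largest number of points of $\{u_Q>c_*\}\cap(\Lambda_\nu/\varepsilon)$ with mutual distances at least $2R_*/\sqrt{M_\nu}$. So the solution determines $\mathbf k$, and Theorem 1 is proved. ∎

*Proof of Corollary 2.* Theorem 1 gives (b)⇒(c), and (c)⇒(a) is trivial. Assume (a). If $u$ solves $(P_\varepsilon)$, then $w=\varepsilon^{-2/(p-1)}u$ satisfies (S) with $\lambda=\varepsilon^{-2}$. Picone's inequality gives $\int\varepsilon^2|\nabla\varphi|^2+V\varphi^2\ge0$ for all $\varphi\in C_c^\infty$. Letting $\varepsilon\to0$ along the sequence yields $V\ge0$. ∎

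## 6. Proof of Theorem 3

Let $b=2/(p-1)$. The function $w=c|x|^{-b}$ satisfies the inequality in (S) wherever $b(N-2-b)+\lambda|x|^2V\ge c^{p-1}$. So (1.1) implies (S).

From now on assume $|x|^2V\to0$.

**Step 1: (S) forces $(N-2)p\ge N$.** Let $w_0$ be given by Lemma 5. For any $b>\max\{N-2,0\}$, the function $|x|^{-b}$ is a subsolution of $-\Delta+\lambda V$ near infinity. By the maximum principle, $w_0\ge c|x|^{-b}$ there.

Apply Picone's inequality $\int w_0^{p-1}\varphi^2\le\int|\nabla\varphi|^2+\lambda V\varphi^2$ to $\varphi(\cdot/r)$, with $\varphi\ne0$ supported in an annulus. This gives $r^{N-b(p-1)}\le Cr^{N-2}$ for large $r$, so $b(p-1)\ge2$. Letting $b\downarrow\max\{N-2,0\}$ proves the claim.

**Step 2: preliminaries for the critical case.** It remains to treat $N\ge3$ and $p=N/(N-2)$. Put $n=N-2$, so that $n(p-1)=2$. Write $r=|x|=e^t$ and denote spherical means by a bar. Let
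$$v(t)=r^2\,\overline V(r),\qquad P(t)=\int_0^tv.$$
Then (1.2) says that $\int_0^\infty e^{-\mu P}dt<\infty$ for some $\mu>0$.

For a positive radial function $u$, set $y=r^nu$ and $z=-y'/y$, with derivatives taken in $t$. A direct computation gives
$$z'=z^2+nz-r^2\Delta u/u. \tag{6.1}$$
If $r^2\Delta u/u\le C_0$ on a half-line $[t_0,\infty)$, with $C_0>0$, then $z\le\sqrt{C_0}$ there. Otherwise (6.1) would make $z$ blow up in finite time.

For large $r$ we have $\lambda|x|^2V\le1$. So Harnack's inequality gives
$$C_N^{-1}\,\overline{h_\lambda}\le h_\lambda\le C_N\,\overline{h_\lambda}\qquad\text{for }r\ge R_\lambda, \tag{6.2}$$
with $C_N$ independent of $\lambda$.

**Step 3: (S) implies (1.2).** By Lemma 5 and (6.2), $w_0\le C\,\overline{w_0}$ for large $r$. Take $u=\overline{w_0}$. Averaging the inequality for $w_0$ and using Jensen's inequality gives
$$r^2\Delta u/u\le Cv-y^{p-1}\qquad(t\ge t_0).$$
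Therefore $z$ is bounded above, and $z'\ge nz-Cv+y^{p-1}$.

Put $T(t)=\int_{t_0}^ty^{p-1}$. Integration gives $n\log y\ge T-CP-C$. With $\vartheta=(p-1)/n$, this yields
$$T'e^{-\vartheta T}\ge c\,e^{-\mu P}$$
for some $\mu>0$. The left side is integrable on $[t_0,\infty)$, so (1.2) holds.

**Step 4: (1.2) implies (S).** Take $u=\overline{h_\lambda}$, with $\lambda$ to be chosen. By (6.2), for large $t$,
$$C_N^{-1}\lambda v\le r^2\Delta u/u\le1.$$
In particular $z\le1$.

Comparison with the Newtonian potential of $g_0$ shows that $y$ is bounded. Also $(e^{-nt}y')'=r^2\Delta u\ge0$ for large $t$. Hence $y'\le0$ there, since otherwise $y$ would be unbounded. So $0\le z\le1$, and (6.1) gives $C_N^{-1}\lambda v\le(n+1)z-z'$. Integrating and using (6.2), we find
$$h_\lambda\le C_\lambda\, r^{-n}e^{-c_1\lambda P}\quad\text{for large }r,$$
where $c_1>0$ depends only on $N$.

Let $\mu$ satisfy $\int_0^\infty e^{-\mu P}dt<\infty$, and choose $\lambda\ge n\mu/c_1$. The radial density $\varrho=r^{-N}e^{-\mu P}\mathbf 1_{r>1}$ is integrable. By Newton's theorem, its potential $g=(-\Delta)^{-1}\varrho$ satisfies $0<g\le Cr^{-n}$. For $w=(h_\lambda g)^{1/2}$ and large $r$,
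$$-\frac{\Delta w}w\ge-\frac12\Big(\frac{\Delta h_\lambda}{h_\lambda}+\frac{\Delta g}g\Big)\ge-\frac\lambda2V+c\,r^{-2}e^{-\mu P}.$$
On the other hand,
$$w^{p-1}\le Cr^{-2}e^{-c_1\lambda P/n}\le Cr^{-2}e^{-\mu P}.$$
So a small multiple of $w$ satisfies (S). ∎

## 7. Proof of Proposition 4

We use the rescaling argument of [PQS]. We claim that if $v>0$ solves $-\Delta v+bv=v^p$ in $B_1$, with $0\le b(x)\le1$, then $v(0)\le C(N,p)$.

Suppose instead that $v_n(0)\to\infty$. Let $y_n$ maximize $(\frac12-|y|)\,v_n(y)^{(p-1)/2}$ on $\overline B_{1/2}$, and put $r_n=v_n(y_n)^{-(p-1)/2}\to0$. The functions $v_n(y_n+r_n\,\cdot)/v_n(y_n)$ are bounded by $2^{2/(p-1)}$ on balls whose radii tend to infinity. A subsequence converges to a nonnegative entire solution of $-\Delta v=v^p$ with $v(0)=1$. No such solution exists for subcritical $p$: this is [GS] for $N\ge3$, and for $N\le2$ nonnegative superharmonic functions are constant. The claim follows.

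Now let $u$ solve $(P_\varepsilon)$ with $\varepsilon\le1$. Given $x$, put $\Gamma=C_1(1+|x|)^{-2}$. Here $C_1\ge4$ is independent of $x$ and so large that $V\le\Gamma$ on the ball of radius $(1+|x|)/2$ about $x$. The claim applies to
$$v(y)=\Gamma^{-1/(p-1)}u(x+\varepsilon\Gamma^{-1/2}y)$$
and gives $u(x)\le C(1+|x|)^{-2/(p-1)}$. Since $2(p+1)/(p-1)>N$, the proposition follows. ∎
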